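\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\wt}{wt}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\GL}{\mathrm{GL}_2(\zp)}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\numpp}{\ensuremath{\#_p\mathsf{P}}}
\newcommand{\phom}{\ensuremath{\#_p\textnormal{\textsc{HomsTo}}H}}
\newcommand{\psat}{\ensuremath{\#_p\mathrm{SAT}}}
\newcommand{\pbis}{\ensuremath{\#_p\mathrm{BIS}_{\lambda,\mu}}}

\title{A Short Proof of the Dichotomy for Counting Homomorphisms to Trees Modulo a Prime}
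\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"obel, Lagodzinski and Seidel proved that counting homomorphisms to a fixed tree modulo a prime~$p$ is either possible in polynomial time or \numpp-complete. Their proof, like the later proofs for larger classes of graphs, rests on the hardness of counting weighted independent sets in bipartite graphs. We give a short proof of the whole dichotomy, including this hardness result, in which every gadget is a path. The key observation is that the transfer matrix of a path has finite order modulo~$p$, so a path of suitable length acts as the inverse of an edge. An edge forbids choosing both of its ends, and its inverse forbids choosing neither. One identity between $2\times2$ matrices therefore encodes the variables and clauses of a Boolean formula, for all primes and all non-zero weights at once. The only hardness result we assume is the parsimonious form of Cook's theorem.
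\end{abstract}

\section{Introduction}
\label{sec:intro}

The complexity of a graph homomorphism problem can often be read off from the target graph~$H$. Hell and Ne\v{s}et\v{r}il~\cite{HN90} showed this for the decision problem, and Dyer and Greenhill~\cite{DG00} for exact counting. For a simple graph~$H$, the number $\hom(G,H)$ of homomorphisms from an input graph~$G$ to~$H$ is easy to compute if all components of~$H$ are complete bipartite, and is $\#\mathsf{P}$-complete otherwise.

Our subject is \phom{}, the problem of computing $\hom(G,H)$ modulo a fixed prime~$p$. Faben and Jerrum~\cite{FJ15} observed that symmetries of~$H$ can make this problem easier. If $\varrho$ is an automorphism of~$H$ of order~$p$, then the answer does not change when $H$ is replaced by the subgraph~$H^\varrho$ induced by the fixed points of~$\varrho$. Repeating this step for as long as possible leads to a graph~$H^{*p}$ with no automorphism of order~$p$, the \emph{order~$p$ reduced form} of~$H$. It is unique up to isomorphism~\cite{FJ15}, although our proof does not need this fact. We give a new proof of the following theorem.

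\begin{theorem}[G\"obel, Lagodzinski and Seidel~\cite{GLS18}]\label{thm:main}
Let $p$ be a prime, and suppose that the order~$p$ reduced form of the graph~$H$ is a forest. Then \phom{} is computable in polynomial time if all components of~$H^{*p}$ are stars, and is \numpp-complete otherwise.
\end{theorem}

The main theorem of~\cite{GLS18} is the case in which $H^{*p}$ is a tree. Forests are handled there by a further argument, whereas our proof covers them directly. Since $H^{*p}$ is an induced subgraph of~$H$, the theorem applies to every tree~$H$. (An empty reduced form belongs to the tractable case.)

The hardness proof passes through the following problem, introduced in~\cite{GLS18}. Here $\calI(G)$ is the set of independent sets of~$G$.

\begin{problem}\label{prob:bis}
\emph{Name.} \pbis.\\
\emph{Parameter.} A prime $p$ and weights $\lambda,\mu\in\zp$.\\
\emph{Input.} A bipartite graph $G=(V_L,V_R,E)$.\\
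\emph{Output.} $Z_{\lambda,\mu}(G)=\sum_{I\in\calI(G)}\lambda^{|I\cap V_L|}\mu^{|I\cap V_R|}$ modulo~$p$.
\end{problem}

G\"obel et al.\ showed that this problem is \numpp-hard for non-zero weights. Our main contribution is a much simpler reduction, which also preserves the count modulo~$p$. We write $\sat(\varphi)$ for the set of satisfying assignments of a formula~$\varphi$.

\begin{theorem}\label{thm:bis}
Fix a prime~$p$ and non-zero $\lambda,\mu\in\zp$. Given a formula~$\varphi$ in conjunctive normal form, one can construct in polynomial time a bipartite graph~$G_\varphi$ with
\[
Z_{\lambda,\mu}(G_\varphi)\equiv|\sat(\varphi)|\pmod p .
\]
\end{theorem}

\subsection{Modular counting}

The class \numpp{} consists of the functions in $\#\mathsf{P}$ reduced modulo~$p$~\cite{Fab08}. As in~\cite{GLS18}, hardness and completeness refer to polynomial time Turing reductions. The basic complete problem is \psat{}, which asks for $|\sat(\varphi)|$ modulo~$p$, given $\varphi$ in conjunctive normal form.

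\subsection{Related work}

Faben and Jerrum~\cite{FJ15} proved the dichotomy for trees when $p=2$. After~\cite{GLS18}, the dichotomy for all primes was extended to square-free graphs by Kazeminia and Bulatov~\cite{KB19}, to a further class of bipartite graphs by Lagodzinski, G\"obel, Casel and Friedrich~\cite{LGCF21}, and finally to all graphs by Bulatov and Kazeminia~\cite{BK22}. Each of these papers yields the dichotomy for trees. However, each does so by a reduction from weighted bipartite independent sets, and relies on~\cite{GLS18} for the hardness of \pbis{}. Theorem~\ref{thm:bis} can replace that part of their proofs as well.

The unweighted problem, $\lambda=\mu=1$, was shown to be hard by Faben~\cite{Fab08}. The idea of enforcing a clause by attaching a graph whose independent sets cancel modulo~$p$ is his. Gadgets that realise the inverse of the matrix of another gadget were introduced in exact counting by Cai, Kowalczyk and Williams~\cite{CKW12}, who call them \emph{anti-gadgets}. Our path is an anti-gadget for a single edge. We are not aware of an earlier use of it for \pbis{}.

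\subsection{Paths as gadgets}

We keep the three stages of the reduction in~\cite{GLS18}, and describe what changes in each.

\paragraph{Weighted bipartite independent sets}
The gadget in~\cite{GLS18} is a complete bipartite graph with a matching removed. The size of the matching and the points of attachment depend on the weights, and there are four cases, according to which of the weights equal~$-1$. Each copy of the gadget is attached at one vertex and so sees only one side of the bipartition. For this reason every variable needs a six-cycle carrying two gadgets.

Our gadget is a path whose length depends only on~$p$, and there are no cases. The two ends of the path see both sides of the bipartition, so a variable can be a single edge between its two literals. Moreover, the path contributes the inverses of the weights, which cancel the weights of the literals.

\paragraph{Pinning}
The reduction has to prescribe the images of some vertices. In~\cite{GLS18} this is done with a modular version of Lov\'asz's isomorphism theorem and an algebra of vectors of homomorphism counts. We instead include a copy of~$H$ in the input and apply inclusion--exclusion once. This argument is not new. It goes back to Lov\'asz~\cite{Lov67} and was used for pinning in exact counting by Bulatov and Dalmau~\cite{BD07}; see~\cite{BK22} for pinning modulo~$p$ in general relational structures.

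\paragraph{Trees}
The path that we select in~$H$ is the $(a,b,p)$-path of~\cite{GLS18}, and subdividing the edges of the input to match it is also their construction. We verify it by a short induction on walks. A corresponding count for square-free graphs appears in~\cite{KB19}.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:bis} proves Theorem~\ref{thm:bis}. Sections~\ref{sec:poly}, \ref{sec:pinning} and~\ref{sec:trees} treat the tractable targets, pinning and trees, respectively. Section~\ref{sec:main} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $p$ is a fixed prime, $\zp$ is the field with $p$ elements, and $\equiv$ denotes congruence modulo~$p$. The value of $\ind{A}$ is~$1$ if the statement~$A$ holds and~$0$ otherwise.

\paragraph{Graphs}
Graphs are finite and simple. A \emph{homomorphism} from~$G$ to~$H$ is a map $V(G)\to V(H)$ that sends edges to edges. We write $\Aut(H)$ for the automorphism group of~$H$, and $\Gamma(x)$ and $\deg(x)$ for the neighbourhood and the degree of a vertex~$x$ in~$H$. A \emph{leaf} is a vertex of degree~$1$, and a \emph{star} is a graph $K_{1,d}$ with $d\ge0$. A bipartite graph $(V_L,V_R,E)$ comes with a fixed division into \emph{left} and \emph{right} vertices.

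\paragraph{Basic algebra}
We use the theorems of Lagrange and Cauchy. In a finite group of order~$N$, the $N$-th power of every element is the identity, and if $p$ divides~$N$ then some element has order~$p$. In particular, $a^{p-1}\equiv\ind{a\not\equiv0}$ for all $a\in\zp$.

\paragraph{Reductions}
Cook's reduction can be made to preserve the number of solutions~\cite{Sim75}. As noted in~\cite{Fab08}, this gives our starting point.

\begin{theorem}[Simon]\label{thm:sat}
For every prime~$p$, the problem \psat{} is \numpp-complete.
\end{theorem}

\section{Weighted bipartite independent sets}
\label{sec:bis}

In this section we calculate in~$\zp$. Fix non-zero weights $\lambda$ and~$\mu$, and give a set~$I$ of vertices the weight $\wt(I)=\lambda^{|I\cap V_L|}\mu^{|I\cap V_R|}$. We index rows and columns by~$0$ (not chosen) and~$1$ (chosen). An edge, a left vertex and a right vertex are then described by the matrices
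\[
M=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad
L=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\0&\mu\end{pmatrix}.
\]
All three lie in the finite group $\GL$, and $M^{-1}=\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$. With $q=|\GL|-1$ we therefore have
\begin{equation}\label{eq:inverse}
W:=(MRML)^{q}M=(MRML)^{-1}M=L^{-1}M^{-1}R^{-1}
=\begin{pmatrix}0&\mu^{-1}\\ \lambda^{-1}&-(\lambda\mu)^{-1}\end{pmatrix}.
\end{equation}
The product defining~$W$ is the transfer matrix of the following gadget.

\begin{definition}\label{def:attach}
Let $C$ be a set of vertices of a bipartite graph. To \emph{attach a path to~$C$}, add a path $r_1\ell_1r_2\ell_2\dots r_q\ell_q$ on new right vertices~$r_i$ and new left vertices~$\ell_i$. Then join $r_1$ to all left vertices of~$C$, and $\ell_q$ to all right vertices of~$C$. The resulting graph is bipartite.
\end{definition}

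\begin{lemma}\label{lem:attach}
Let $G'$ be obtained from $G=(V_L,V_R,E)$ by attaching a path to each of the sets $C_1,\dots,C_m\subseteq V(G)$, which need not be distinct. Then
\[
Z_{\lambda,\mu}(G')=\sum_{I\in\calI(G)}\wt(I)\prod_{j=1}^m W_{s_j(I),\,t_j(I)},
\]
where $s_j(I)=\ind{I\cap C_j\cap V_L\ne\emptyset}$ and $t_j(I)=\ind{I\cap C_j\cap V_R\ne\emptyset}$.
\end{lemma}

\begin{proof}
Group the independent sets of~$G'$ by their intersection~$I$ with~$V(G)$. Once $I$ is fixed, the choices on different paths do not interact. Consider the $j$-th path, and put $s=s_j(I)$ and $t=t_j(I)$. We may choose any independent set of this path that avoids~$r_1$ if $s=1$ and avoids~$\ell_q$ if $t=1$. Let $a_i,b_i\in\{0,1\}$ record whether $r_i$ and~$\ell_i$ are chosen. The total weight of the permitted choices is
\[
\sum_{a_1,b_1,\dots,a_q,b_q}
M_{s,a_1}\,\mu^{a_1}\,M_{a_1,b_1}\,\lambda^{b_1}\,M_{b_1,a_2}\cdots\mu^{a_q}\,M_{a_q,b_q}\,\lambda^{b_q}\,M_{b_q,t},
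\]
which is the $(s,t)$ entry of $(MRML)^qM=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bis}]
Let $\varphi$ have the variables $y_1,\dots,y_n$. Start with the matching whose edges are $y_i\bar y_i$, with the positive literals on the left and the negative literals on the right. Attach one path to each pair $\{y_i,\bar y_i\}$, and $p-1$ paths to each clause, regarded as a set of literals. This is the graph~$G_\varphi$.

We apply Lemma~\ref{lem:attach} and read off the factors from~\eqref{eq:inverse}. An independent set~$I$ of the matching contains at most one of $y_i$ and~$\bar y_i$. Together with its path, this pair contributes the factor
\[
\lambda W_{1,0}=1\ \text{ if } y_i\in I,\qquad
\mu W_{0,1}=1\ \text{ if } \bar y_i\in I,\qquad
W_{0,0}=0\ \text{ otherwise.}
\]
So the pairs together contribute~$1$ if $I$ is the set of true literals of an assignment, and~$0$ if not. Since $W_{0,0}$ is the only zero entry of~$W$, a clause~$C$ contributes $(W_{s,t})^{p-1}=\ind{I\cap C\neq\emptyset}$. Hence the satisfying assignments contribute~$1$ each, and all other terms vanish.
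\end{proof}

\section{Polynomial time tractable targets}
\label{sec:poly}

The tractable case rests on two known facts, whose proofs we include for completeness.

\begin{lemma}[Faben and Jerrum~\cite{FJ15}]\label{lem:reduced}
All graphs $G$ and $H$ satisfy $\hom(G,H)\equiv\hom(G,H^{*p})$.
\end{lemma}

\begin{proof}
Let $\varrho\in\Aut(H)$ have order~$p$. The permutation $\sigma\mapsto\varrho\circ\sigma$ of the homomorphisms from~$G$ to~$H$ has orbits of size~$1$ or~$p$, and its fixed points are the homomorphisms to~$H^\varrho$. Thus $\hom(G,H)\equiv\hom(G,H^\varrho)$, and the lemma follows by iteration.
\end{proof}

\begin{lemma}\label{lem:stars}
If all components of~$H$ are stars, then $\hom(G,H)$ is computable in polynomial time.
\end{lemma}

\begin{proof}
The count is multiplicative over the components of~$G$, and it is zero unless $G$ is bipartite. So let $G$ be connected and bipartite, with sides of sizes $a$ and~$b$. A homomorphism maps~$G$ into one component $K_{1,d}$ of~$H$, sending one side to the centre and the other side arbitrarily to the $d$ remaining vertices. This component therefore contributes $d^a+d^b$, where $0^0=1$.
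\end{proof}

\section{Pinning a copy of the target}
\label{sec:pinning}

For a graph~$J$ that contains~$H$ as a subgraph, let $\ret(J,H)$ be the number of homomorphisms from~$J$ to~$H$ that fix every vertex of~$H$.

\begin{lemma}\label{lem:pinning}
Let $H$ be a fixed graph with no automorphism of order~$p$. Given $J\supseteq H$, one can compute $\ret(J,H)$ modulo~$p$ in polynomial time with an oracle for \phom{}.
\end{lemma}

\begin{proof}
We count in two ways the homomorphisms $\sigma\colon J\to H$ that are injective on~$V(H)$. As $H$ is finite, such a~$\sigma$ restricts to an automorphism~$\alpha$ of~$H$. Composing with~$\alpha^{-1}$ shows that each~$\alpha$ arises exactly $\ret(J,H)$ times.

For a set~$S$ of pairs of vertices of~$H$, let $J/S$ be obtained from~$J$ by identifying the two vertices of each pair in~$S$ and merging parallel edges. Then $\hom(J/S,H)$ counts the homomorphisms from~$J$ to~$H$ that are constant on each pair in~$S$. If the identification creates a loop, this number is~$0$ and needs no oracle call. By inclusion--exclusion,
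\begin{equation}\label{eq:pinning}
|\Aut(H)|\cdot\ret(J,H)=\sum_{S\subseteq\binom{V(H)}{2}}(-1)^{|S|}\hom(J/S,H).
\end{equation}
The number of terms depends only on~$H$, and $|\Aut(H)|$ is invertible modulo~$p$ by Cauchy's theorem.
\end{proof}

\section{Hardness for trees}
\label{sec:trees}

In this section $H$ is a forest with no automorphism of order~$p$, and $T$ is a component of~$H$ that is not a star.

\begin{lemma}\label{lem:path}
There is a path $x_0\dots x_k$ in~$H$ with $k\ge1$ such that $\deg(x_0)\not\equiv1$, $\deg(x_k)\not\equiv1$, and $\deg(x_i)\equiv1$ for $0<i<k$.
\end{lemma}

\begin{proof}
Since $T$ is not a star, deleting its leaves gives a tree~$T'$ with at least two vertices, and hence with at least two leaves. A leaf~$x$ of~$T'$ is adjacent to exactly $\deg(x)-1\ge1$ leaves of~$T$. There are fewer than~$p$ of these, because permuting $p$ of them cyclically would be an automorphism of~$H$ of order~$p$. So $T$ has at least two vertices whose degree is not congruent to~$1$. Take the path between a closest pair of such vertices.
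\end{proof}

Fix such a path, and let $N_i(a,b)$ be the number of walks of length~$i$ from~$a$ to~$b$ in~$H$.

\begin{lemma}\label{lem:walks}
For $1\le i\le k$, $a\in\Gamma(x_0)$ and $b\in\Gamma(x_i)$,
\[
N_i(a,b)\equiv\ind{a=x_1\text{ or }b=x_{i-1}}.
\]
\end{lemma}

\begin{proof}
We use induction on~$i$. Let $i=1$. If $a=x_1$ or $b=x_0$, then $a$ and~$b$ are adjacent. Otherwise they are not, because an edge between them would close the cycle $ax_0x_1b$.

Now assume the claim for some $i<k$, and let $b\in\Gamma(x_{i+1})$. We have
\[
N_{i+1}(a,b)=\sum_{c\in\Gamma(b)}N_i(a,c).
\]
Suppose that $b=x_i$. If $a=x_1$, every term is congruent to~$1$, and the sum is congruent to $\deg(x_i)\equiv1$. If $a\neq x_1$, only $c=x_{i-1}$ contributes, and the sum is again congruent to~$1$.

Suppose that $b\ne x_i$. As $H$ is a forest, every neighbour $c\neq x_{i+1}$ of~$b$ has distance $i+3$ from~$x_0$, and so cannot be reached from~$a$ in $i$ steps. The sum thus equals $N_i(a,x_{i+1})\equiv\ind{a=x_1}$.
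\end{proof}

For $i=k$, the lemma says that a path of length~$k$ imposes the constraint of an independent set on its two ends. This gives the reduction.

\begin{lemma}\label{lem:subdivide}
Let $\lambda=\deg(x_0)-1$ and $\mu=\deg(x_k)-1$. Given a bipartite graph $G=(V_L,V_R,E)$, one can construct in polynomial time a graph $J\supseteq H$ with $\ret(J,H)\equiv Z_{\lambda,\mu}(G)$.
\end{lemma}

\begin{proof}
Take the disjoint union of $G$ and~$H$, and replace every edge of~$G$ by a path of length~$k$. Then join $x_0$ to all of~$V_L$ and $x_k$ to all of~$V_R$. This is the graph~$J$.

A homomorphism from~$J$ to~$H$ that fixes every vertex of~$H$ consists of a map~$\sigma$ sending $V_L$ into~$\Gamma(x_0)$ and $V_R$ into~$\Gamma(x_k)$, together with a walk of length~$k$ from $\sigma(u)$ to~$\sigma(v)$ for every edge $uv\in E$ with $u\in V_L$. Put
\[
I_\sigma=\{u\in V_L\mid\sigma(u)\ne x_1\}\cup\{v\in V_R\mid\sigma(v)\ne x_{k-1}\}.
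\]
By Lemma~\ref{lem:walks}, the number of ways to choose the walks is
\[
\prod_{uv\in E}N_k(\sigma(u),\sigma(v))\equiv\prod_{uv\in E}\ind{u\notin I_\sigma\text{ or }v\notin I_\sigma}=\ind{I_\sigma\in\calI(G)}.
\]
Each set $I\subseteq V(G)$ equals $I_\sigma$ for exactly $\lambda^{|I\cap V_L|}\mu^{|I\cap V_R|}$ maps~$\sigma$. Summing over~$\sigma$ gives the claim.
\end{proof}

\section{The dichotomy theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem \phom{} lies in \numpp{}, since homomorphisms can be verified in polynomial time. By Lemma~\ref{lem:reduced} we may replace $H$ by~$H^{*p}$, so that $H$ is a forest with no automorphism of order~$p$. If all its components are stars, Lemma~\ref{lem:stars} gives a polynomial time algorithm.

Otherwise, take the path from Lemma~\ref{lem:path}. The weights $\lambda=\deg(x_0)-1$ and $\mu=\deg(x_k)-1$ are non-zero modulo~$p$. Given an instance~$\varphi$ of \psat{}, construct $G_\varphi$ by Theorem~\ref{thm:bis}, and from it construct~$J$ by Lemma~\ref{lem:subdivide}. Then
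\[
|\sat(\varphi)|\equiv Z_{\lambda,\mu}(G_\varphi)\equiv\ret(J,H),
\]
and Lemma~\ref{lem:pinning} computes this residue in polynomial time with an oracle for \phom{}. By Theorem~\ref{thm:sat}, the problem \phom{} is \numpp-complete.
\end{proof}

\end{document}
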